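\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\oE}{\overline{\mathcal{E}}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oK}{\overline{K}}
\newcommand{\ou}{\overline{u}}
\newcommand{\fe}{\mathsf{e}}
\newcommand{\fd}{\mathsf{d}}
\newcommand{\uloc}{\mathrm{ul}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}
\allowdisplaybreaks
\title[Optimal rates in nonlocal periodic homogenization]{Optimal rates in periodic homogenization of nonlocal Dirichlet problems}
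\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Dirichlet problems for nonlocal operators of order $2s$ with periodically oscillating coefficients. For measurable coefficients, bounded Lipschitz domains and right-hand sides in $L^2$, we prove the $L^2$ convergence rates $\eps^{2s}$ if $s<\frac12$ and $\eps^{2-2s}$ if $s>\frac12$. For $s=\frac12$ the rate is $\eps|\ln\eps|^2$, and it improves to $\eps|\ln\eps|^{3/2}$ for data in $L^p$, $p>2$. We identify the leading term of the error and show that each of these rates, including the power of the logarithm, is attained in every bounded Lipschitz domain. On the whole space, we show that no logarithm occurs.
\end{abstract}

\maketitle

\section{Introduction}

For second-order elliptic equations with periodic coefficients, the size of the homogenization error in $L^2$ is well understood. It is of order $\eps$ in the operator norm for bounded measurable coefficients, both on the whole space \cite{BS04} and in $C^{1,1}$ domains \cite{Sus13}. For Lipschitz domains we refer to \cite{KLS12} and to the monograph \cite{She18}.

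The corresponding theory for nonlocal operators is recent. Kim, Nowak and Weidner \cite{KNW26} obtained $L^2$ rates for Dirichlet problems with H\"older continuous coefficients in $C^{1,\alpha}$ domains, and they expected these rates to be optimal. In this paper we confirm this expectation. We also prove the optimal rates for measurable coefficients, Lipschitz domains and square integrable right-hand sides.

\subsection{Convergence rates in Lipschitz domains}
Let $n\geq1$, $s\in(0,1)$ and $\eps\in(0,1]$. We consider the operators
\[
L_\eps u(x)\coloneqq\mathrm{P.V.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}K(x/\eps,y/\eps)\,dy,
\]
where $K$ is measurable and, for some $\Lambda\geq1$ and all $m,m'\in\Z^n$,
\begin{equation}\label{eq:K}
K(x,y)=K(y,x),\qquad \Lambda^{-1}\leq K\leq\Lambda,\qquad K(x+m,y+m')=K(x,y).
\end{equation}
With $\T^n=\R^n/\Z^n$, we write
\[
\oK(x)\coloneqq\int_{\T^n}K(x,y)\,dy,\qquad \oK\coloneqq\int_{\T^n}\oK(x)\,dx.
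\]
By \cite{KPZ19}, the homogenized operator $\oL$ is obtained by replacing $K$ with the constant $\oK$. We compare the weak solutions of
\begin{equation}\label{eq:dir}
\left\{\begin{aligned}
L_\eps u_\eps&=h&&\text{in }\Omega,\\
u_\eps&=g&&\text{in }\R^n\setminus\Omega,
\end{aligned}\right.
\qquad\qquad
\left\{\begin{aligned}
\oL\ou&=h&&\text{in }\Omega,\\
\ou&=g&&\text{in }\R^n\setminus\Omega.
\end{aligned}\right.
\end{equation}
Throughout the paper,
\[
\tau\coloneqq\min\{s,1-s\},\qquad \sigma\coloneqq s+\tau=\min\{2s,1\},\qquad \ell_\eps\coloneqq1+|\ln\eps|.
\]
We measure the exterior datum by $\|g\|_{H^\sigma_\uloc}\coloneqq\sup_{x\in\R^n}\|g\|_{H^\sigma(B_1(x))}$, and we define $W^{1,p}_\uloc$ in the same way. Both spaces contain $W^{1,\infty}(\R^n)$.

\begin{theorem}[Convergence rates]\label{thm:rates}
Let $\Omega$ be a bounded Lipschitz domain and let $K$ satisfy \eqref{eq:K}. Let $u_\eps$ and $\ou$ solve \eqref{eq:dir} with $h\in L^2(\Omega)$ and $g\in H^\sigma_\uloc$. Then
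\begin{equation}\label{eq:rate1}
\|u_\eps-\ou\|_{L^2(\Omega)}\leq c\bigl(\|h\|_{L^2(\Omega)}+\|g\|_{H^\sigma_\uloc}\bigr)
\begin{cases}
\eps^{2s},&s<\frac12,\\
\eps\ell_\eps^2,&s=\frac12,\\
\eps^{2-2s},&s>\frac12,
\end{cases}
\end{equation}
where $c=c(n,s,\Lambda,\Omega)$. If $s=\frac12$ and $1\leq q<2<p\leq\infty$, then
\begin{equation}\label{eq:rate2}
\frac{\|u_\eps-\ou\|_{L^2(\Omega)}}{\eps\ell_\eps^{3/2}}+\frac{\|u_\eps-\ou\|_{L^q(\Omega)}}{\eps\ell_\eps}\leq c\bigl(\|h\|_{L^p(\Omega)}+\|g\|_{W^{1,p}_\uloc}\bigr),
\end{equation}
where $c=c(n,\Lambda,\Omega,p,q)$.
\end{theorem}

In \cite[Theorem 1.1]{KNW26}, the rates $\eps^{2s}$, $\eps\ell_\eps^{3/2}$ and $\eps^{2-2s}$ are proved for $n>2s$, $K\in C^\alpha$, $\partial\Omega\in C^{1,\alpha}$, $h\in C^{1,\alpha}(\overline\Omega)$ and $g\in W^{1,\infty}(\R^n)$. Theorem \ref{thm:rates} contains that result and weakens each of these assumptions. In particular, it gives convergence rates in the $L^2\to L^2$ operator norm.

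The authors of \cite{KNW26} announce a forthcoming proof of their theorem for measurable $K$ that uses no correctors. We have not seen that work, and we claim no priority for removing the continuity of $K$. Our proof of Theorem \ref{thm:rates} also uses no correctors and may overlap with theirs.

\subsection{The leading term and optimality}
The leading term of the error depends on $K$ through two objects. The first is the periodic solution $\psi$ of
\begin{equation}\label{eq:psi}
L_1\psi=1-\frac{\oK(x)}{\oK},\qquad\int_{\T^n}\oK(x)\psi(x)\,dx=0.
\end{equation}
It vanishes if and only if $\oK(x)$ is constant. The second is a constant symmetric matrix $A=A(K,s)$, defined by a cell problem in \eqref{eq:A}. We write $u^\flat$ for the part of a function $u$ with frequencies in $[-\pi/\eps,\pi/\eps)^n$.

\begin{theorem}[Leading term]\label{thm:lead}
Let $\Omega$, $K$ and $h$ be as in Theorem \ref{thm:rates}, and let $g=0$. Then the following holds as $\eps\to0$.
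\begin{enumerate}
\item[(i)] If $s<\frac12$, then $\eps^{-2s}\|u_\eps-\ou\|_{L^2(\Omega)}\to\|\psi\|_{L^2(\T^n)}\|h\|_{L^2(\Omega)}$.
\item[(ii)] If $s>\frac12$, then $\eps^{2s-2}(u_\eps-\ou)\to Z$ in $L^2(\Omega)$. Here $Z$ solves $\oL Z=\Div(A\nabla\ou)$ in $\Omega$ with zero exterior data, in the sense of \eqref{eq:Z}.
\item[(iii)] If $s=\frac12$ and $h\in L^p(\Omega)$ for some $p>2$, then $\|u_\eps-\ou-\eps Z_\eps\|_{L^2(\Omega)}=o(\eps\ell_\eps^{3/2})$. Here $Z_\eps$ is the weak solution of $\oL Z_\eps=\Div(A\nabla\ou^\flat)$ in $\Omega$ with zero exterior data.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
Let $\Omega$ be a bounded Lipschitz domain, let $K$ satisfy \eqref{eq:K} and let $g=0$. Assume that $\oK(x)$ is not constant if $s<\frac12$, and that $A$ is positive or negative definite if $s\geq\frac12$. Then there is $c\geq1$ such that, for $h\equiv1$ and all small $\eps$,
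\begin{equation}\label{eq:low1}
\|u_\eps-\ou\|_{L^2(\Omega)}\geq\frac1c
\begin{cases}
\eps^{2s},&s<\frac12,\\
\eps\ell_\eps^{3/2},&s=\frac12,\\
\eps^{2-2s},&s>\frac12.
\end{cases}
\end{equation}
If $s=\frac12$, we also have
\begin{equation}\label{eq:low2}
\|u_\eps-\ou\|_{L^1(\Omega)}\geq\frac{\eps\ell_\eps}{c}\quad\text{for }h\equiv1,\qquad
\sup_{\|h\|_{L^2(\Omega)}=1}\|u_\eps-\ou\|_{L^2(\Omega)}\geq\frac{\eps\ell_\eps^2}{c}.
\end{equation}
For $s=\frac12$ and $\partial\Omega\in C^{1,\alpha}$, it suffices to assume $A\neq0$. The assumptions on $K$ hold for all $n$ and $s$ if
\begin{equation}\label{eq:example}
K(x,y)=1+\frac1{4n}\sum_{j=1}^n\bigl(\cos2\pi x_j+\cos2\pi y_j\bigr).
\end{equation}
\end{theorem}

Thus none of the rates in \eqref{eq:rate1} and \eqref{eq:rate2} can be improved in any bounded Lipschitz domain, even for smooth $K$. For $s>\frac12$ and any $A\neq0$, Theorem \ref{thm:lead}(ii) also gives a lower bound: choose $\ou\in C_c^\infty(\Omega)$ with $\Div(A\nabla\ou)\not\equiv0$ and put $h=\oL\ou$. In $C^{1,\alpha}$ domains with $g=0$ we therefore have a complete dichotomy. The rate of \cite{KNW26} is attained for some smooth $h$ if and only if $\oK(x)$ is not constant (for $s<\frac12$) or $A\neq0$ (for $s\geq\frac12$). We do not decide whether it is attained when $s=\frac12$, the domain is only Lipschitz, and $A$ is nonzero but not definite.

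\subsection{Further comparison with previous results}
The first rates in bounded domains are due to Chen, Chen, Kumagai and Wang \cite{CCKW24}. For $C^2$ coefficients they proved slower rates in $L^1$, and the powers of $\eps$ in \eqref{eq:rate1} under the assumption $\ou\in C^2_c(\Omega)$. For $s=\frac12$ and $h\equiv0$, the $L^1$ rate $\eps\ell_\eps$ is obtained in \cite{KNW26} for H\"older coefficients in $C^{1,\alpha}$ domains.

On the whole space, Piatnitski, Sloushch, Suslina and Zhizhina \cite{PSSZ24} proved resolvent convergence for measurable $K$ with the rates in \eqref{eq:rate1}. Higher-order expansions on $\R^n$ are given in \cite{PSSZ26,CCKW26}, and for $s>\frac12$ our matrix $A$ plays the role of the matrix $g^0$ in \cite{PSSZ26}. For $s=\frac12$, the factor $\ell_\eps^2$ appears in \cite{PSSZ24} and again in \cite{CCKW26}. We remove it.

\begin{theorem}[The whole space]\label{thm:whole}
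Let $s=\frac12$ and let $K$ satisfy \eqref{eq:K}. Then
\[
\|(L_\eps+1)^{-1}-(\oL+1)^{-1}\|_{L^2(\R^n)\to L^2(\R^n)}\leq c(n,\Lambda)\,\eps.
\]
Unless $K$ is constant, the left-hand side is also bounded from below by a positive multiple of $\eps$.
\end{theorem}

Hence the logarithms in Theorem \ref{thm:rates} are caused by the boundary alone.

\subsection{Proof strategy}
The upper bounds rest on one inequality. It bounds the difference of the energy forms of $L_\eps$ and $\oL$ by $cN_\eps(u)N_\eps(v)$, where $N_\eps(u)\leq\min\{[u]_{H^s},\eps^\tau[u]_{H^\sigma}\}$; see Proposition \ref{prop:key}. We prove it with the Floquet--Bloch decomposition used in \cite{PSSZ24}. The logarithm disappears because we expand the long-range part of the kernel in a Fourier series. The Aubin--Nitsche duality argument, used for local homogenization in \cite{Sus13}, then shows that the $L^2$ error is quadratic in $N_\eps$. So only the regularity of the homogenized problem is needed. We obtain it by the method of Savar\'e \cite{Sav98}, which was adapted to fractional operators in \cite{BN23,BLN24}.

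For Theorem \ref{thm:lead} we use versions of the two correctors in \cite{CCKW24,KNW26}, applied to a smooth approximation of $\ou$ supported in $\Omega$. The main case of Theorem \ref{thm:opt} is $s=\frac12$. There a scaling identity of Pohozaev type (compare \cite{RS14}) shows that the dyadic scales between $\eps$ and $1$ contribute equally, on average, to $\int|\nabla\ou^\flat|^2$. We then test the error with a sum of almost orthogonal boundary layers, one for each scale.

\section{Preliminaries}\label{sec:prelim}

The constant $c\geq1$ may depend on $n,s,\Lambda$ and on the Lebesgue and Sobolev exponents in the estimate at hand. It may depend on $\Omega$ when a domain is involved. It never depends on $\eps$, on the parameter $t$, or on dyadic indices. We use the following notation.
\begin{itemize}
\item $\widehat u$ is the unitary Fourier transform, $H^a=H^a(\R^n)$, $\|u\|_2=\|u\|_{L^2(\R^n)}$ and $[u]_a\coloneqq\||\xi|^a\widehat u\|_2$. The complex conjugate of $\theta$ is $\theta^*$. Data on $\Omega$ are extended by zero, and $d_\Omega\coloneqq\dist(\cdot,\partial\Omega)$.
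\item $P_0$ and $P_k$, $k\geq1$, are the orthogonal projections onto the frequencies $\{|\xi|<1\}$ and $\{2^{k-1}\leq|\xi|<2^k\}$. We set $\|u\|_{B^a}\coloneqq\sup_k2^{ka}\|P_ku\|_2$.
\item $Q\coloneqq[-\pi,\pi)^n$. The function $u^\flat$ has Fourier transform $1_{Q/\eps}\widehat u$, and $u^\sharp\coloneqq u-u^\flat$.
\item $\kappa\coloneqq K-\oK$ and $\kappa_0(x)\coloneqq\oK(x)-\oK$. Both have mean zero.
\item $\chi\in C_c^\infty(B_1)$ is radial with $0\leq\chi\leq1$ and $\chi=1$ near $0$. We set $\Gamma(z)\coloneqq(1-\chi(z))|z|^{-n-2s}$.
\end{itemize}

The energy form of $L_\eps$ is
\[
\E_\eps(u,v)\coloneqq\frac12\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}K(x/\eps,y/\eps)\,dx\,dy.
\]
The form $\oE$ is defined with $\oK$ in place of $K$, and $\D_\eps\coloneqq\E_\eps-\oE$. The symbol of $\oL$ is $\oK C_{n,s}|\xi|^{2s}$, where $C_{n,s}\coloneqq\int(1-\cos z_1)|z|^{-n-2s}dz$.

Let $V\coloneqq\{\varphi\in H^s:\varphi=0\text{ a.e. in }\R^n\setminus\Omega\}$. A function $u_\eps$ is a weak solution of \eqref{eq:dir} if $u_\eps-g\in V$ and $\E_\eps(u_\eps,\varphi)=\int h\varphi$ for all $\varphi\in V$, and similarly for $\ou$. For $g=0$, we denote the two solution operators by $G_\eps,G:H^{-s}\to V$.

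Our estimates are expressed in the seminorm
\[
N_\eps(u)^2\coloneqq\int_{\R^n}|\xi|^{2s}\min\{\eps|\xi|,1\}^{2\tau}|\widehat u(\xi)|^2\,d\xi.
\]
Clearly,
\begin{equation}\label{eq:N}
\eps^{-s}\|u^\sharp\|_2\leq[u^\sharp]_s\leq N_\eps(u)\leq\min\{[u]_s,\eps^\tau[u]_\sigma\}.
\end{equation}
For $\varphi\in V$ we have $|\widehat\varphi|\leq c\|\varphi\|_2$. So a small ball around $\xi=0$ carries at most half of $\|\varphi\|_2^2$. This gives
\begin{equation}\label{eq:poinc}
\|\varphi\|_{H^s}\leq cN_1(\varphi)\leq c\min\{[\varphi]_s,\eps^{-\tau}N_\eps(\varphi)\}\qquad\text{for }\varphi\in V.
\end{equation}
The quantities $\E_\eps$, $\D_\eps$ and $N_\eps^2$ equal $\eps^{n-2s}$ times $\E_1$, $\D_1$ and $N_1^2$, evaluated at the rescaled functions $u(\eps\,\cdot)$. Estimates on $\R^n$ therefore only need to be proved for $\eps=1$.

\subsection{Periodic setting}
In this subsection $\eps=1$, and $\|\cdot\|$ is the norm of $H^s(\T^n)$. For $\xi\in Q$ let
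\[
u_\xi(x)\coloneqq\sum_{m\in\Z^n}\widehat u(\xi+2\pi m)e^{2\pi im\cdot x}.
\]
The map $u\mapsto(u_\xi)_{\xi\in Q}$ is unitary from $L^2(\R^n)$ to $L^2(Q\times\T^n)$. It commutes with multiplication by periodic functions, and it sends $u(\cdot+z)$ to $e^{i\xi\cdot z}u_\xi(\cdot+z)$. Applying this for each $z$, we get (compare \cite[Lemma 1.3]{PSSZ24})
\begin{equation}\label{eq:bloch}
\E_1(u,v)=\int_Q\fe_\xi(u_\xi,v_\xi)\,d\xi,\qquad\D_1(u,v)=\int_Q\fd_\xi(u_\xi,v_\xi)\,d\xi
\end{equation}
for real $u,v\in H^s$. Here
\[
\fe_\xi(\theta,\vartheta)\coloneqq\frac12\int_{\T^n}\!\int_{\R^n}\frac{\bigl(e^{i\xi\cdot z}\theta(x+z)-\theta(x)\bigr)\bigl(e^{i\xi\cdot z}\vartheta(x+z)-\vartheta(x)\bigr)^*}{|z|^{n+2s}}K(x,x+z)\,dz\,dx,
\]
and $\fd_\xi$ is defined with $\kappa$ in place of $K$. Both forms are Hermitian and bounded on $H^s(\T^n)$, uniformly in $\xi\in Q$.

The fiber of $u^\flat$ is the constant $\widehat u(\xi)$, and the fiber $u^\sharp_\xi$ of $u^\sharp$ has mean zero. Hence, up to constants,
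\begin{equation}\label{eq:fibnorm}
N_1(u)^2\simeq\int_Q\bigl(|\xi|^{2\sigma}|\widehat u(\xi)|^2+\|u^\sharp_\xi\|^2\bigr)d\xi,\qquad
\int_Q|\xi|^{2s}\|u_\xi\|^2d\xi\leq c[u]_s^2.
\end{equation}
Since $(\theta W)_\xi=\theta W_\xi$ and $H^{n+1}(\T^n)\subset C^1(\T^n)$, we also have
\begin{equation}\label{eq:prod}
\|\theta W\|_{H^s}\leq c\|\theta\|\,\|W\|_{H^{n+1}}\qquad\text{for }\theta\in H^s(\T^n).
\end{equation}

\begin{lemma}\label{lem:fiber}
There exist a real symmetric matrix $A^0$ and a linear map $\beta:H^s(\T^n)\to\mathbb C^n$, both bounded by $c$, with the following properties. The map $\beta$ is real on real functions, $\beta(1)=0$, and for $\xi\in Q$,
\begin{align}
\Bigl|\fd_\xi(1,\vartheta)-C_{n,s}|\xi|^{2s}\int_{\T^n}\kappa_0\vartheta^*-i\xi\cdot\beta(\vartheta^*)\Bigr|&\leq c|\xi|^2\|\vartheta\|,\label{eq:fa}\\
|\fd_\xi(1,1)-A^0\xi\cdot\xi|&\leq c|\xi|^3,\label{eq:fb}\\
|\fe_\xi(\theta,\vartheta)-\fe_0(\theta,\vartheta)|&\leq c|\xi|^{s+\tau/2}\|\theta\|\|\vartheta\|.\label{eq:fc}
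\end{align}
\end{lemma}

\begin{proof}
Define $\lambda_\xi(\vartheta^*)\coloneqq\fd_\xi(1,\vartheta)-C_{n,s}|\xi|^{2s}\int\kappa_0\vartheta^*$. We claim that $\xi\mapsto\lambda_\xi$ is a smooth map from $\overline Q$ to the dual of $H^s(\T^n)$, with derivatives bounded by $c$.

The numerator in $\fd_\xi(1,\vartheta)$ equals
\begin{multline*}
(1-e^{-i\xi\cdot z})\vartheta^*(x+z)+(1-e^{i\xi\cdot z})\vartheta^*(x)\\
=i\sin(\xi\cdot z)\bigl(\vartheta^*(x+z)-\vartheta^*(x)\bigr)+(1-\cos(\xi\cdot z))\bigl(\vartheta^*(x+z)+\vartheta^*(x)\bigr).
\end{multline*}
We split $|z|^{-n-2s}=\chi(z)|z|^{-n-2s}+\Gamma(z)$. On $B_1$, the functions $\sin(\xi\cdot z)$ and $1-\cos(\xi\cdot z)$ are $O(|z|)$ and $O(|z|^2)$ respectively, and so are all their $\xi$-derivatives. By the Cauchy--Schwarz inequality, the part containing $\chi$ is smooth in the required sense.

In the part containing $\Gamma$, we substitute $(x,z)\mapsto(x+z,-z)$ in the term with $\vartheta^*(x+z)$. By the symmetry of $\kappa$, this part equals
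\begin{multline}\label{eq:far}
\int_{\T^n}\vartheta^*(x)\int_{\R^n}\kappa(x,x+z)\Gamma(z)(1-e^{i\xi\cdot z})\,dz\,dx\\
=\sum_{m\in\Z^n}\bigl(\Psi(2\pi m)-\Psi(2\pi m+\xi)\bigr)\int_{\T^n}\kappa_m\vartheta^*.
\end{multline}
Here $\Psi(\xi)\coloneqq\int\Gamma(z)e^{i\xi\cdot z}dz$, and $\kappa_m(x)$ is the $m$-th Fourier coefficient of $z\mapsto\kappa(x,x+z)$. Thus $|\kappa_m|\leq\Lambda$, and the notation $\kappa_0$ is consistent. Since $\Gamma$ is a smooth symbol, $\Psi$ is smooth away from $0$, and all its derivatives decay rapidly at infinity. So the series converges absolutely, and \eqref{eq:far} follows by approximating $\kappa(x,x+\cdot)$ by its Fej\'er means. The sum over $m\neq0$ is smooth in $\xi\in\overline Q$. For $m=0$, we observe that
\[
\Psi(0)-\Psi(\xi)-C_{n,s}|\xi|^{2s}=-\int\chi(z)(1-\cos(\xi\cdot z))|z|^{-n-2s}dz
\]
is smooth. This proves the claim.

We have $\lambda_0=0$, and $\lambda_{-\xi}(\vartheta)=\lambda_\xi(\vartheta)^*$ for real $\vartheta$. Taylor's formula therefore gives \eqref{eq:fa} with a real $\beta$. Since $\kappa_0$ has mean zero, $\lambda_\xi(1)=\fd_\xi(1,1)$. This function is real, hence even, which gives $\beta(1)=0$ and \eqref{eq:fb}.

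For \eqref{eq:fc}, we write $e^{i\xi\cdot z}\theta(x+z)-\theta(x)=\theta(x+z)-\theta(x)+(e^{i\xi\cdot z}-1)\theta(x+z)$, and likewise for $\vartheta$. We use the bound $|e^{i\xi\cdot z}-1|\leq|\xi||z|$ for $|z|\leq1$, and the bound $2(|\xi||z|)^{s+\tau/2}$ for $|z|>1$. As $s+\tau/2<\min\{2s,1\}$, the mixed terms are at most $c|\xi|^{s+\tau/2}\|\theta\|\|\vartheta\|$. The remaining term is at most $c|\xi|^{2s}\|\theta\|\|\vartheta\|$.
\end{proof}

The form $\fe_0$ is coercive on functions with mean zero. Hence there are real $\phi=(\phi_j)_{j=1}^n$ and $\psi$ in $H^s(\T^n)$, with norms at most $c$, such that
\begin{equation}\label{eq:cell}
\fe_0(\phi_j,\vartheta)=-\beta_j(\vartheta^*),\qquad\fe_0(\psi,\vartheta)=-\oK^{-1}\int_{\T^n}\kappa_0\vartheta^*\qquad\text{for all }\vartheta\in H^s(\T^n).
\end{equation}
We normalize $\phi$ to have mean zero and $\psi$ as in \eqref{eq:psi}. Finally, we set
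\begin{equation}\label{eq:A}
A_{jl}\coloneqq A^0_{jl}-\fe_0(\phi_j,\phi_l).
\end{equation}

\subsection{Smoothing in Lipschitz domains}
From now on, $\Omega$ is a bounded Lipschitz domain.

\begin{lemma}\label{lem:flow}
There exist $X\in C_c^\infty(\R^n;\R^n)$ with $|DX|\leq\frac12$ and $\delta_0>0$ such that the diffeomorphisms $\Phi_t(x)\coloneqq x+tX(x)$ satisfy $\Phi_t(\overline\Omega)+\overline B_{\delta_0t}\subset\Omega$ for $t\in(0,1]$.
\end{lemma}

\begin{proof}
By the uniform cone property, $\partial\Omega$ is covered by finitely many balls $B_r(x_i)$, with unit vectors $v_i$, such that $x+tv_i+z\in\Omega$ whenever $x\in\overline\Omega\cap B_{2r}(x_i)$, $0<t\leq r$ and $|z|\leq\delta_0t$. Choose nonnegative $\zeta_i\in C_c^\infty(B_r(x_i))$ whose sum is $1$ near $\partial\Omega$, and let $X=\sum_i\zeta_iv_i$.

Let $t$ be small. If $x\in\overline\Omega$ is near $\partial\Omega$, then $x+tX(x)+z$ is reached from $x$ by the steps $\zeta_i(x)(tv_i+z)$, and each nonzero step ends in $\Omega$. For the other $x\in\overline\Omega$ the inclusion is clear. It remains to multiply $X$ and $\delta_0$ by a small constant.
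\end{proof}

Let $\rho\in C_c^\infty(B_1)$ be a standard mollifier and $\rho_r=r^{-n}\rho(\cdot/r)$. For $t\in(0,1]$ we define
\[
T_t\varphi\coloneqq\varphi\circ\Phi_t^{-1},\qquad S_t\varphi\coloneqq\rho_{\delta_0t}*T_t\varphi.
\]
Then $T_tV\subset V$ and $S_tV\subset C_c^\infty(\Omega)$. The operators $T_t$ are uniformly bounded on every $H^a$, and $\partial_tT_t\varphi=-(X\circ\Phi_t^{-1})\cdot\nabla T_t\varphi$. Together with the usual properties of mollifiers, this gives, for $a\in\R$ and $b\geq0$,
\begin{equation}\label{eq:S}
\|\varphi-T_t\varphi\|_{H^a}+\|\varphi-S_t\varphi\|_{H^a}\leq ct\|\varphi\|_{H^{a+1}},\qquad\|S_t\varphi\|_{H^{a+b}}\leq ct^{-b}\|\varphi\|_{H^a}.
\end{equation}
By duality, the $L^2$ adjoint $S_t^*$ satisfies the same bounds as $S_t$. Moreover, $S_t\varphi\to\varphi$ in $H^a$ for every $\varphi\in H^a$, so $C_c^\infty(\Omega)$ is dense in $V$.

Let $S\in\{S_t,S_t^*\}$ and $b>0$. We apply \eqref{eq:S} to each $P_k\varphi$ and sum over $k$. This yields
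\begin{align}
\|S\varphi\|_{H^{a+b}}&\leq c\sum_k\min\{2^{kb},t^{-b-1}2^{-k}\}\|\varphi\|_{B^a}\leq ct^{-b}\|\varphi\|_{B^a},\label{eq:SB1}\\
\|\varphi-S\varphi\|_{H^{a-1/2}}&\leq c\sum_k\min\{t2^{k/2},2^{-k/2}\}\,2^{ka}\|P_k\varphi\|_2\leq ct^{1/2}\|\varphi\|_{B^a}.\label{eq:SB2}
\end{align}

\section{Comparison of the energy forms}\label{sec:forms}

The main result of this section is the following inequality. It involves neither a domain nor any regularity of $K$.

\begin{proposition}\label{prop:key}
For all $u,v\in H^s$ we have $|\D_\eps(u,v)|\leq c(n,s,\Lambda)N_\eps(u)N_\eps(v)$.
\end{proposition}

\begin{proof}
Let $\eps=1$. By Lemma \ref{lem:fiber}, we have $|\fd_\xi(1,1)|\leq c|\xi|^{2\sigma}$ and $|\fd_\xi(1,\vartheta)|\leq c|\xi|^\sigma\|\vartheta\|_{H^s(\T^n)}$ on $Q$. Since $\fd_\xi$ is Hermitian and bounded,
\[
|\fd_\xi(u_\xi,v_\xi)|\leq c\bigl(|\xi|^\sigma|\widehat u(\xi)|+\|u^\sharp_\xi\|_{H^s(\T^n)}\bigr)\bigl(|\xi|^\sigma|\widehat v(\xi)|+\|v^\sharp_\xi\|_{H^s(\T^n)}\bigr).
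\]
We integrate over $Q$ and use \eqref{eq:bloch} and \eqref{eq:fibnorm}.
\end{proof}

We will apply it through the following duality argument.

\begin{lemma}\label{lem:dual}
Let $w\in V$ satisfy $|\E_\eps(w,\varphi)|\leq MN_\eps(\varphi)$ for all $\varphi\in V$. Then $\|w\|_{H^s}\leq cM$, and
\[
\Bigl|\int fw\Bigr|\leq cMN_\eps(Gf)\qquad\text{for all }f\in L^2(\Omega).
\]
\end{lemma}

\begin{proof}
The first bound follows from the choice $\varphi=w$, \eqref{eq:N} and \eqref{eq:poinc}. For the second, we write $\int fw=\oE(w,Gf)=\E_\eps(w,Gf)-\D_\eps(w,Gf)$. Then we use Proposition \ref{prop:key} and $N_\eps(w)\leq[w]_s\leq cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whole}]
Let $u=(\oL+1)^{-1}h$, $v=(\oL+1)^{-1}f$ and $w=(L_\eps+1)^{-1}h-u$. Then $\E_\eps(w,\varphi)+\int w\varphi=-\D_\eps(u,\varphi)$ for all $\varphi\in H^{1/2}$. As in Lemma \ref{lem:dual}, we get $[w]_{1/2}\leq cN_\eps(u)$ and
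\[
\Bigl|\int fw\Bigr|=|\D_\eps(u+w,v)|\leq cN_\eps(u)N_\eps(v)\leq c\eps[u]_1[v]_1\leq c\eps\|h\|_2\|f\|_2.
\]

Now let $K$ be nonconstant. Testing with functions with disjoint supports shows that $\D_1\not\equiv0$. By density, there are $u$ and $v$ in the operator domains of $L_1$ and $\oL$ with $\D_1(u,v)\neq0$. The operator $R\coloneqq(L_1+\eps)^{-1}-(\oL+\eps)^{-1}$ satisfies
\[
\langle R(L_1+\eps)u,(\oL+\eps)v\rangle=-\D_1(u,v).
\]
So $\|R\|$ is bounded from below for $\eps\in(0,1]$. By scaling, the norm in the theorem equals $\eps\|R\|$.
\end{proof}

\section{Regularity for the homogenized problem}\label{sec:reg}

In this section we prove the following estimates for $G$.

\begin{proposition}\label{prop:reg}
For $0\leq a<\frac12$ we have
\begin{equation}\label{eq:reg1}
\|Gf\|_{H^{s+a}}\leq c\|f\|_{H^{a-s}}.
\end{equation}
If $s=\frac12$ and $p>2$, then
\begin{equation}\label{eq:reg2}
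2^k\|P_kGf\|_2\leq c(1+k)^{1/2}\|f\|_2,\qquad\|Gf\|_{B^1}\leq c\|f\|_{L^p(\Omega)}.
\end{equation}
\end{proposition}

The next lemma is a dyadic form of the Besov shift theorem of Borthagaray, Li and Nochetto \cite{BLN24}; see also \cite{BN23}. We include a short proof along the lines of \cite{Sav98}.

\begin{lemma}\label{lem:orth}
For all $j,k\geq0$ we have $\|P_kGP_j\|_{L^2\to L^2}\leq c\,2^{-s(j+k)}2^{-|j-k|/2}$.
\end{lemma}

\begin{proof}
Let $f\in H^{1-s}$, $u=Gf$ and $M\coloneqq\|f\|_{H^{1-s}}\|f\|_{H^{-s}}$. Note that $\|u\|_{H^s}\leq c\|f\|_{H^{-s}}$. We have $|\Phi_t(x)-\Phi_t(y)|=(1+O(t))|x-y|$ and $\det D\Phi_t=1+O(t)$. So a change of variables gives
\[
\oE(S_tu,S_tu)\leq\oE(T_tu,T_tu)\leq(1+ct)\oE(u,u).
\]
For $U\in\{T_tu,S_tu\}\subset V$, the equation for $u$ and \eqref{eq:S} with $a=s-1$ yield
\[
\oE(u-U,u-U)=\oE(U,U)-\oE(u,u)+2\int f(u-U)\leq ctM.
\]
Take $t=C2^{-k}$, with $C$ so large that the multiplier of the convolution with $\rho_{\delta_0t}$ has modulus at most $\frac12$ on $\{|\xi|\geq2^{k-1}\}$. If $t\leq1$ and $k\geq1$, then
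\[
[P_ku]_s\leq[u-T_tu]_s+2[T_tu-S_tu]_s\leq c(2^{-k}M)^{1/2}.
\]
Thus $\|P_ku\|_2\leq c2^{-k(s+1/2)}M^{1/2}$. This bound is trivial for the finitely many other $k$. Replacing $f$ with $P_jf$ proves the lemma for $k\geq j$. The case $k<j$ follows because $G$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
By Lemma \ref{lem:orth},
\[
2^{k(s+a)}\|P_kGf\|_2\leq c\sum_j2^{a(k-j)-|k-j|/2}\,2^{j(a-s)}\|P_jf\|_2.
\]
For $a<\frac12$, Young's inequality gives \eqref{eq:reg1}. For $s=a=\frac12$, the same bound reads
\begin{equation}\label{eq:crit}
2^k\|P_kGf\|_2\leq c\sum_j\min\{1,2^{k-j}\}\|P_jf\|_2.
\end{equation}
The Cauchy--Schwarz inequality gives the first estimate in \eqref{eq:reg2}.

For the second estimate we use a parametrix with compact support. Let $C\coloneqq\oK C_{n,1/2}$. The convolution kernel of the multiplier $(1-\chi(\xi))/(C|\xi|)$ agrees with a Schwartz function outside any neighborhood of the origin. Multiplying this kernel by $\chi$, we obtain a multiplier $e$ whose kernel is supported in $B_1$. With $r(\xi)\coloneqq1-C|\xi|e(\xi)$, it satisfies
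\[
|e(\xi)|+|r(\xi)|\leq c(1+|\xi|)^{-1}.
\]
Write $f=\sum_{j\geq0}f_j$, where $f_0$ is the restriction of $f$ to $\{d_\Omega>1\}$, and $f_j$ is its restriction to $\{2^{-j}<d_\Omega\leq2^{1-j}\}$ for $j\geq1$. H\"older's inequality gives $\|f_j\|_2\leq c2^{-j(1/2-1/p)}\|f\|_{L^p(\Omega)}$.

Let $D=-i\nabla$. The function $U_j\coloneqq2^{-j}e(2^{-j}D)f_j$ belongs to $V$ and satisfies $\|U_j\|_{H^1}\leq c\|f_j\|_2$. Moreover, $\oL U_j=f_j-r(2^{-j}D)f_j$. Hence $Gf_j=U_j+Gr(2^{-j}D)f_j$, and \eqref{eq:crit} gives
\[
\|Gf_j\|_{B^1}\leq c\|f_j\|_2+c\sum_i\min\{1,2^{j-i}\}\|f_j\|_2\leq c(1+j)\|f_j\|_2.
\]
Summing over $j$ completes the proof.
\end{proof}

For $s=\frac12$, the definition of $N_\eps$ gives
\begin{equation}\label{eq:Ndyadic}
N_\eps(\varphi)^2\leq c\sum_k\min\{\eps,2^{-k}\}\bigl(2^k\|P_k\varphi\|_2\bigr)^2.
\end{equation}
Therefore Proposition \ref{prop:reg} and \eqref{eq:N} imply
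\begin{equation}\label{eq:NG}
N_\eps(Gf)\leq c
\begin{cases}
\eps^\tau\|f\|_{H^{\tau-s}}\leq\eps^\tau\|f\|_2,&s\neq\frac12,\\
\eps^{1/2}\ell_\eps\|f\|_2,&s=\frac12,\\
\eps^{1/2}\ell_\eps^{1/2}\|f\|_{L^p(\Omega)},&s=\frac12,\ p>2.
\end{cases}
\end{equation}

\section{Sharp convergence rates}\label{sec:rates}

We now combine the two previous sections.

\begin{proof}[Proof of Theorem \ref{thm:rates}]
We normalize the data so that the sum of their norms in \eqref{eq:rate1}, respectively \eqref{eq:rate2}, is $1$. We may assume $p<\infty$. Fix $\zeta\in C_c^\infty(\R^n)$ with $\zeta=1$ on $\{\dist(\cdot,\Omega)\leq1\}$, and write $g^0=\zeta g$ and $g^1=g-g^0$.

\textbf{Step 1. The far part of the exterior datum.} We claim that
\begin{equation}\label{eq:farg}
|\D_\eps(g^1,\varphi)|\leq c\eps^sN_\eps(\varphi)\qquad\text{for }\varphi\in V.
\end{equation}
We have $\D_\eps(g^1,\varphi)=-\iint\kappa(x/\eps,y/\eps)\Theta(x,y)\,dx\,dy$ with $\Theta(x,y)\coloneqq\varphi(x)g^1(y)\Gamma(x-y)$. The function $\kappa$ has mean zero on every translate of the period cell. Averaging over translations therefore gives
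\[
|\D_\eps(g^1,\varphi)|\leq c\sup_{z,z'\in[0,\eps]^n}\|\Theta(\cdot+z,\cdot+z')-\Theta\|_{L^1(\R^{2n})}.
\]
Now $\Gamma(z)+|\nabla\Gamma(z)|\leq c(1+|z|)^{-n-2s}$. Also, $g^1(\cdot+z')-g^1$ has norm at most $c\eps^\sigma$ in $L^2$ of every unit ball. So the right-hand side is at most
\[
c\eps^\sigma\|\varphi\|_2+c\sup_{z\in[0,\eps]^n}\|\varphi(\cdot+z)-\varphi\|_2.
\]
The first term is at most $c\eps^sN_\eps(\varphi)$ by \eqref{eq:poinc}. So is the second, since $\min\{\eps|\xi|,1\}\leq(\eps|\xi|)^s\min\{\eps|\xi|,1\}^\tau$. This proves \eqref{eq:farg}.

\textbf{Step 2. Conclusion.} We have $\ou=g^1+u$, where
\[
u=g^0+G\bigl(h-\oL g^0-1_\Omega\oL g^1\bigr).
\]
Here $\oL g^1$ is bounded in $\Omega$, and $\|g^0\|_{H^\sigma}+\|\oL g^0\|_{H^{\tau-s}}\leq c$. In the setting of \eqref{eq:rate2}, we also have $\|\oL g^0\|_{L^p}\leq c$, because the Riesz transforms are bounded on $L^p$. By \eqref{eq:N} and \eqref{eq:NG}, it follows that $N_\eps(u)\leq cM$, where
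\[
M=\eps^\tau\ \text{ if }s\neq\tfrac12,\qquad M=\eps^{1/2}\ell_\eps\ \text{ in \eqref{eq:rate1} with }s=\tfrac12,\qquad M=\eps^{1/2}\ell_\eps^{1/2}\ \text{ in \eqref{eq:rate2}}.
\]
The error $w=u_\eps-\ou\in V$ satisfies
\begin{equation}\label{eq:error}
\E_\eps(w,\varphi)=-\D_\eps(\ou,\varphi)\qquad\text{for }\varphi\in V.
\end{equation}
By Proposition \ref{prop:key} and \eqref{eq:farg}, the right-hand side is bounded by $cMN_\eps(\varphi)$. Lemma \ref{lem:dual} now gives $|\int fw|\leq cMN_\eps(Gf)$. We apply \eqref{eq:NG} with $f\in L^2(\Omega)$ for the $L^2$ estimates, and with $f\in L^{q'}(\Omega)$, $q'>2$, for the $L^q$ estimate. This proves \eqref{eq:rate1} and \eqref{eq:rate2}.
\end{proof}

The proof also gives the energy estimate $\|u_\eps-\ou\|_{H^s}\leq cM$.

\section{The leading term of the error}\label{sec:lead}

In this section we prove Theorem \ref{thm:lead}. We write $u=Gh$, $w=G_\eps h-Gh$ and $\kappa_0^\eps=\kappa_0(\cdot/\eps)$.

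We begin with an estimate that is used for all $s$. Let $F,F'\in L^2(\R^n)$ agree in $\Omega$, and let $\varphi\in V$. Then
\begin{equation}\label{eq:osc}
\Bigl|\int\kappa_0^\eps F^\flat\varphi\Bigr|\leq c\eps^s\|F'\|_2N_\eps(\varphi)+c\|(F-F')^\sharp\|_2\|\varphi\|_2.
\end{equation}
Indeed, $F^\flat=(F')^\flat-(F-F')^\sharp$ in $\Omega$. Moreover, $\int\kappa_0^\eps(F')^\flat\varphi^\flat=0$, because $\kappa_0$ has mean zero and the fibers of the other two factors are constant. So \eqref{eq:osc} follows from \eqref{eq:N}.

\subsection{The case $s<\frac12$}

\begin{proof}[Proof of Theorem \ref{thm:lead}(i)]
By \eqref{eq:reg1}, $u\in H^{2s}$. Fix $\delta>0$. Since $|\partial\Omega|=0$, there are $W\in C_c^\infty(\Omega)$ and $W'\in C_c^\infty(\R^n\setminus\overline\Omega)$ with $\|\oL u-W-W'\|_2\leq\delta$. Let $\mu\coloneqq\min\{s,1-2s\}$. We claim that
\begin{align}
\Bigl|\D_\eps(u,\varphi)-\oK^{-1}\!\int\kappa_0^\eps(\oL u)^\flat\varphi\Bigr|&\leq c\bigl(\eps^{1-s}[u^\flat]_1+[u^\sharp]_s\bigr)N_\eps(\varphi),\label{eq:small1}\\
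\Bigl|\E_\eps(\eps^{2s}\psi(\cdot/\eps)W,\varphi)+\oK^{-1}\!\int\kappa_0^\eps W^\flat\varphi\Bigr|&\leq c\eps^{s+\mu}[W]_\mu N_\eps(\varphi)+c\eps^{s+n+1}[W]_{n+1}[\varphi]_s.\label{eq:small2}
\end{align}
We may take $\eps=1$. The contributions of $u^\sharp$ and $W^\sharp$ are controlled by Proposition \ref{prop:key} and by \eqref{eq:prod}. For $u^\flat$, \eqref{eq:small1} follows from \eqref{eq:fa}, $\beta(1)=0$ and \eqref{eq:fibnorm}.

For $W^\flat$, we have to bound $\fe_\xi(\psi,\vartheta)+\oK^{-1}\int\kappa_0\vartheta^*$. By \eqref{eq:fc} and \eqref{eq:cell}, this is at most $c|\xi|^\mu\|\vartheta\|_{H^s(\T^n)}$, which suffices for $\vartheta=\varphi^\sharp_\xi$. For $\vartheta=1$ the integral vanishes, and \eqref{eq:fa} together with the normalization in \eqref{eq:psi} gives
\[
\fe_\xi(\psi,1)=C_{n,s}|\xi|^{2s}\int_{\T^n}\oK(x)\psi(x)\,dx+O(|\xi|)=O(|\xi|^{\mu+\sigma}).
\]
Now \eqref{eq:fibnorm} yields \eqref{eq:small2}.

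For $\varphi\in V$, both right-hand sides are $o(\eps^s)N_\eps(\varphi)$. For \eqref{eq:small1} this follows from $u\in H^{2s}$ and dominated convergence, and for \eqref{eq:small2} from \eqref{eq:poinc}. Let $\widetilde w\coloneqq w-\eps^{2s}\psi(\cdot/\eps)W\in V$. We use \eqref{eq:error}, and then \eqref{eq:osc} with $F=\oL u-W$ and $F'=F-W'$. Since $\|(W')^\sharp\|_2$ decays faster than any power of $\eps$, we obtain
\[
|\E_\eps(\widetilde w,\varphi)|\leq(c\delta+o(1))\eps^sN_\eps(\varphi).
\]
Lemma \ref{lem:dual} and \eqref{eq:NG} give $\|\widetilde w\|_2\leq(c\delta+o(1))\eps^{2s}$. Finally, $\|\psi(\cdot/\eps)W\|_2\to\|\psi\|_{L^2(\T^n)}\|W\|_2$ and $\|W-h\|_{L^2(\Omega)}\leq\delta$. We conclude by letting $\delta\to0$.
\end{proof}

\subsection{The case $s\geq\frac12$}
Here $\tau=1-s$ and $\sigma=1$. We set
\begin{gather*}
\C_\eps U\coloneqq\eps\phi(\cdot/\eps)\cdot\nabla U,\qquad I_\eps(u,v)\coloneqq\int A\nabla u^\flat\cdot\nabla v^\flat,\\
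R_\eps(U)\coloneqq\eps^{3\tau/2}[U]_{1+\tau/2}+\eps^{n+2-s}[U]_{n+2}.
\end{gather*}

\begin{lemma}\label{lem:exp}
Let $h,f\in L^2(\Omega)$ and $v=Gf$. Let $U\in C_c^\infty(\Omega)$, and let $F\in L^2(\R^n)$ agree with $\oL U$ in $\Omega$. Set
\[
\Xi\coloneqq N_\eps(u-U)+R_\eps(U)+\eps^s\|F\|_2+\|(F-\oL U)^\sharp\|_2.
\]
Then
\[
\Bigl|\int fw+\eps^{2-2s}I_\eps(u,v)\Bigr|\leq c\,\Xi\,N_\eps(v)+c\eps^{1-s}[U]_1\bigl([v^\sharp]_s+\eps^s\|f\|_2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\mathbf b\coloneqq\oK^{-1}\int_{\T^n}\kappa_0\phi$. We first show that, for $\varphi\in H^s$,
\begin{equation}\label{eq:E1}
\Bigl|\D_\eps(U,\varphi)+\E_\eps(\C_\eps U,\varphi)-\oK^{-1}\int\kappa_0^\eps(\oL U)^\flat\varphi\Bigr|\leq cR_\eps(U)[\varphi]_s
\end{equation}
and
\begin{multline}\label{eq:E2}
\bigl|\D_\eps(U+\C_\eps U,v)-\eps^{2-2s}I_\eps(U,v)-\eps\oE(\mathbf b\cdot\nabla U,v)\bigr|\\
\leq cR_\eps(U)N_\eps(v)+c\eps^{1-s}[U]_1[v^\sharp]_s.
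\end{multline}
We may take $\eps=1$. By \eqref{eq:prod} and Proposition \ref{prop:key}, the contribution of $U^\sharp$ is at most $c[U]_{n+2}[\varphi]_s$ in \eqref{eq:E1} and at most $c[U]_{n+2}N_1(v)$ in \eqref{eq:E2}.

The fiber of $\C_1U^\flat$ is $\widehat U(\xi)\,i\xi\cdot\phi$. By \eqref{eq:fa}, \eqref{eq:fc} and \eqref{eq:cell},
\[
\Bigl|\fd_\xi(1,\vartheta)+\fe_\xi(i\xi\cdot\phi,\vartheta)-C_{n,s}|\xi|^{2s}\int_{\T^n}\kappa_0\vartheta^*\Bigr|\leq c|\xi|^{1+s+\tau/2}\|\vartheta\|_{H^s(\T^n)}.
\]
With the second bound in \eqref{eq:fibnorm}, this proves \eqref{eq:E1}.

In \eqref{eq:E2}, Proposition \ref{prop:key} bounds the pairing of $U^\flat+\C_1U^\flat$ with $v^\sharp$ by $c[U]_1[v^\sharp]_s$. For the pairing with $v^\flat$, we use \eqref{eq:fa}, \eqref{eq:fb} and $\beta_l(\phi_j)=-\fe_0(\phi_l,\phi_j)$ to get
\[
\fd_\xi(1+i\xi\cdot\phi,1)=A\xi\cdot\xi+\oK C_{n,s}|\xi|^{2s}\,i\xi\cdot\mathbf b+O(|\xi|^3).
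\]
This proves \eqref{eq:E2}.

Now let $\widetilde w\coloneqq w-\C_\eps U\in V$. By \eqref{eq:error}, for $\varphi\in V$,
\[
\E_\eps(\widetilde w,\varphi)=-\D_\eps(u-U,\varphi)-\bigl(\D_\eps(U,\varphi)+\E_\eps(\C_\eps U,\varphi)\bigr).
\]
We take $\varphi=\widetilde w$ and use Proposition \ref{prop:key}, \eqref{eq:E1}, \eqref{eq:osc} and \eqref{eq:poinc}. This gives $[\widetilde w]_s\leq c\,\Xi$. Using \eqref{eq:error} again,
\[
\int fw=\oE(w,v)=-\D_\eps(u+w,v)=-\D_\eps(U+\C_\eps U,v)-\D_\eps(u-U+\widetilde w,v).
\]
The last term is at most $c\,\Xi N_\eps(v)$. To the other term we apply \eqref{eq:E2}. Since $U\in C_c^\infty(\Omega)$, we have $\oE(\mathbf b\cdot\nabla U,v)=\int f\,\mathbf b\cdot\nabla U$. Finally, $\eps^{2-2s}|I_\eps(u-U,v)|\leq cN_\eps(u-U)N_\eps(v)$.
\end{proof}

For $s>\frac12$, the operator $G$ maps $L^2$ to $H^1$ by \eqref{eq:reg1}. So we can define $Z\in L^2(\Omega)$ by
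\begin{equation}\label{eq:Z}
\int_\Omega fZ=-\int A\nabla u\cdot\nabla Gf\qquad\text{for all }f\in L^2(\Omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lead}(ii)]
Fix $\delta>0$, and choose $U=S_tu$ with $\|u-U\|_{H^1}\leq\delta$. Let $F=\oL U$. Since $s>\tau$, we have $\Xi\leq(\delta+o(1))\eps^\tau$.

Let $\|f\|_2\leq1$. Then $N_\eps(v)\leq c\eps^\tau$. By \eqref{eq:reg1} with some $a\in(\tau,\frac12)$, we also have $[v^\sharp]_s\leq c\eps^a$. Moreover, $|I_\eps(u,v)+\int fZ|\leq c[u^\sharp]_1=o(1)$. Lemma \ref{lem:exp} thus gives $|\int f(\eps^{2s-2}w-Z)|\leq c\delta+o(1)$, uniformly in $f$. It remains to let $\delta\to0$.
\end{proof}

For $s=\frac12$, the function $u$ need not belong to $H^1$, and $U$ has to depend on $\eps$. The next lemma collects what we need about $S_tu$.

\begin{lemma}\label{lem:layer}
Let $s=\frac12$ and $\|h\|_2+\|u\|_{B^1}\leq1$. For $t\in(0,1]$, let $U_t\coloneqq S_tu$ and $Y_t\coloneqq\oL U_t-S_t^*\oL u$. Then $\oL U_t=S_t^*h+Y_t$ in $\Omega$, and for $b>0$,
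\begin{gather}
\|U_t\|_{H^{1+b}}+\|Y_t\|_{H^b}\leq ct^{-b},\qquad\|u-U_t\|_{H^{1/2}}+\|Y_t\|_{H^{-1/2}}\leq ct^{1/2},\label{eq:L1}\\
2^k\|P_kU_t\|_2\leq c\min\{1,(t2^k)^{-1/2}\},\qquad2^k\|P_k(u-U_t)\|_2\leq c\min\{1,(t2^k)^{1/2}\},\label{eq:L2}\\
\|P_kY_t\|_2\leq c\min\{(t2^k)^{1/2},(t2^k)^{-1/2}\}.\label{eq:L3}
\end{gather}
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\Omega)$ we have $S_t\varphi\in V$. Hence $\langle S_t^*\oL u,\varphi\rangle=\oE(u,S_t\varphi)=\int hS_t\varphi$, which is the first claim. Next, $\|\oL u\|_{B^0}\leq c$ and $Y_t=\oL(U_t-u)+(\oL u-S_t^*\oL u)$. So \eqref{eq:L1} follows from \eqref{eq:SB1} and \eqref{eq:SB2}. Finally, \eqref{eq:L1} with $b=\frac12$ and $\|u\|_{B^1}\leq1$ imply \eqref{eq:L2} and \eqref{eq:L3}.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $s=\frac12$, $h,f\in L^2(\Omega)$ and $v=Gf$. Assume that $\|u\|_{B^1}<\infty$. Then
\[
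\Bigl|\int fw+\eps I_\eps(u,v)\Bigr|\leq o(1)\,\eps\ell_\eps\bigl(\|h\|_2+\|u\|_{B^1}\bigr)\min\bigl\{\ell_\eps^{1/2}\|f\|_2,\ \|f\|_2+\|v\|_{B^1}\bigr\},
\]
where $o(1)\to0$ as $\eps\to0$, uniformly in $h$ and $f$.
\end{proposition}

\begin{proof}
We may assume $\|h\|_2+\|u\|_{B^1}=1$. Denote the minimum by $M_f$, so that $\|f\|_2\leq M_f$. By \eqref{eq:Ndyadic} and \eqref{eq:reg2},
\[
N_\eps(v)\leq c\eps^{1/2}\ell_\eps^{1/2}M_f,\qquad[v^\sharp]_{1/2}\leq c\eps^{1/2}M_f.
\]
Fix $\delta\in(0,1)$. We apply Lemma \ref{lem:exp} with $t=\eps^{1-\delta}$, $U=U_t$ and $F=S_t^*h+Y_t$. By \eqref{eq:L2} and \eqref{eq:Ndyadic},
\[
[U]_1\leq c\ell_\eps^{1/2},\qquad N_\eps(u-U)^2\leq c\eps\bigl(1+\ln(t/\eps)\bigr)\leq c\eps(1+\delta\ell_\eps).
\]
By \eqref{eq:L1} and \eqref{eq:L3}, we have $R_\eps(U)\leq c\eps^{1/2}$ and $\|F\|_2\leq c$. By \eqref{eq:S} and \eqref{eq:L1} with $b=1/(2\delta)$,
\[
\|(F-\oL U)^\sharp\|_2\leq c_\delta(\eps/t)^b=c_\delta\eps^{1/2}.
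\]
Thus $\Xi\leq\eps^{1/2}(c\delta^{1/2}\ell_\eps^{1/2}+c_\delta)$, where $c$ does not depend on $\delta$. Lemma \ref{lem:exp} bounds the left-hand side of the claim by $(c\delta^{1/2}+c_\delta\ell_\eps^{-1/2})\eps\ell_\eps M_f$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lead}(iii)]
By \eqref{eq:reg2}, $\|u\|_{B^1}\leq c\|h\|_{L^p(\Omega)}$. Moreover, $\int fZ_\eps=-I_\eps(u,Gf)$. We take the supremum over $\|f\|_2\leq1$ in Proposition \ref{prop:crit}.
\end{proof}

\section{Lower bounds}\label{sec:low}

In this section we prove Theorem \ref{thm:opt}. Constants may now also depend on $K$.

\subsection{The example and the case $s\neq\frac12$}
Let $K$ be given by \eqref{eq:example}. Then $\kappa_0=\frac1{4n}\sum_j\cos2\pi x_j$ is not zero. Since $\int_{\T^n}\kappa(x,x+z)\,dx=0$ for every $z$, we have $\fd_\xi(1,1)=0$, so $A^0=0$. Next,
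\[
\int_{\T^n}\kappa(x,x+z)e^{-2\pi ix_j}dx=\frac1{8n}(1+e^{2\pi iz_j}).
\]
With $e_j$ the $j$-th coordinate vector, this gives
\[
\fd_\xi(1,e^{2\pi ix_j})=\frac{C_{n,s}}{8n}\bigl(|\xi|^{2s}+|\xi+2\pi e_j|^{2s}-(2\pi)^{2s}\bigr).
\]
Comparing with \eqref{eq:fa}, we see that $\xi\cdot\beta(e^{-2\pi ix_j})$ is a nonzero multiple of $\xi_j$. So for $\xi\neq0$ the functional $\xi\cdot\beta$ is nonzero, and $\xi\cdot\phi$ is not constant. Hence $A\xi\cdot\xi=-\fe_0(\xi\cdot\phi,\xi\cdot\phi)<0$, and \eqref{eq:example} satisfies the assumptions of Theorem \ref{thm:opt}.

Now let $K$ be any coefficient satisfying these assumptions, and let $h\equiv1$. For $s<\frac12$, \eqref{eq:low1} follows from Theorem \ref{thm:lead}(i). For $s>\frac12$, it follows from Theorem \ref{thm:lead}(ii), because \eqref{eq:Z} gives $\int_\Omega Z=-\int A\nabla u\cdot\nabla u\neq0$.

\subsection{The case $s=\frac12$}
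Let $u=G1_\Omega$. By \eqref{eq:reg2}, $a_k\coloneqq2^k\|P_ku\|_2\leq c$, so Lemma \ref{lem:layer} applies to a multiple of $u$. Let $J$ be the integer with $2^J\leq1/\eps<2^{J+1}$. We assume that $\eps$ is small, so that $J$ is large and comparable to $\ell_\eps$.

\textbf{Step 1. The test function.} Define
\[
v\coloneqq\sum_{m=1}^J(u-U_{2^{-m}})\in V.
\]
For $\varphi\in C_c^\infty(\Omega)$ we have $\int_\Omega S_t\varphi=\int\varphi\det D\Phi_t$. So $S_t^*1_\Omega=\det D\Phi_t=1+O(t)$ in $\Omega$. By Lemma \ref{lem:layer}, $v=Gf$ with
\[
f=\sum_{m=1}^J\bigl(1-\det D\Phi_{2^{-m}}-Y_{2^{-m}}\bigr)\qquad\text{in }\Omega.
\]
By \eqref{eq:L3}, $\|P_k\sum_{m=1}^JY_{2^{-m}}\|_2^2\leq c\min\{1,2^{J-k}\}$. For $k\leq J$ we write
\[
v-ku=-\sum_{m\leq k}U_{2^{-m}}+\sum_{k<m\leq J}(u-U_{2^{-m}})
\]
and use \eqref{eq:L2}. Altogether,
\begin{equation}\label{eq:v}
\|f\|_{L^2(\Omega)}\leq cJ^{1/2},\qquad\|v\|_{B^1}\leq cJ,\qquad2^k\|P_k(v-ku)\|_2\leq c\quad\text{for }k\leq J.
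\end{equation}

\textbf{Step 2. Reduction to three inequalities.} In Steps 3 and 4 we find a function $\eta$, independent of $\eps$, such that
\begin{equation}\label{eq:three}
|I_\eps(u,\eta u)|\geq J/c,\qquad|I_\eps(u,\eta v)|\geq J^2/c,\qquad|I_\eps(\eta v,\eta v)|\geq J^3/c.
\end{equation}
In Step 3, $\eta\equiv1$. In Step 4, $\eta\in C_c^\infty(\R^n)$ and $u\in C^{1/2}(\R^n)$.

The commutator $[\oL,\eta]$ is bounded on $L^2$, since $\bigl||\xi|-|\xi'|\bigr|\leq|\xi-\xi'|$. It also maps bounded functions in $C^{1/2}(\R^n)$ to bounded functions. Multiplication by $\eta$ is bounded on $B^1$. So in both cases $\eta u=Gf_0$ and $\eta v=Gf_1$, where
\[
\|f_0\|_{L^\infty(\Omega)}+\|\eta u\|_{B^1}\leq c,\qquad\|f_1\|_{L^2(\Omega)}\leq cJ^{1/2},\qquad\|\eta v\|_{B^1}\leq cJ.
\]
We apply Proposition \ref{prop:crit} to the pairs $(1_\Omega,f_0)$, $(1_\Omega,f_1)$ and $(f_1,f_1)$. The error terms are $o(\eps J)$, $o(\eps J^2)$ and $o(\eps J^3)$. With $w=(G_\eps-G)1_\Omega$, \eqref{eq:three} therefore gives
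\[
\Bigl|\int f_0w\Bigr|\geq\frac{\eps J}c,\qquad\Bigl|\int f_1w\Bigr|\geq\frac{\eps J^2}c,\qquad\Bigl|\int f_1(G_\eps-G)f_1\Bigr|\geq\frac{\eps J^3}c.
\]
Dividing by $\|f_0\|_{L^\infty(\Omega)}$, $\|f_1\|_{L^2(\Omega)}$ and $\|f_1\|_{L^2(\Omega)}^2$ proves \eqref{eq:low1} and \eqref{eq:low2}.

\textbf{Step 3. Definite $A$ in a Lipschitz domain.} We first bound the numbers $a_k$ from below. Let $t=2^{-m}$ and $U=U_t\in C_c^\infty(\Omega)$. Differentiating $\oE(U(r\,\cdot),U(r\,\cdot))=r^{1-n}\oE(U,U)$ at $r=1$ gives
\[
2\oE(U,x\cdot\nabla U)=(1-n)\oE(U,U).
\]
The equation for $u$ gives $\oE(u,x\cdot\nabla U)=\int x\cdot\nabla U=-n\int U$. Since $U\to u$ in $V$ as $m\to\infty$ and $\oE(u,u)=\int u$, we obtain
\[
\oE(U-u,x\cdot\nabla U)=\frac{1-n}2\oE(U,U)+n\int U\longrightarrow\frac{n+1}2\oE(u,u)>0.
\]
On the other hand, by \eqref{eq:L1} and the first inequality in \eqref{eq:SB2},
\[
|\oE(U-u,x\cdot\nabla U)|\leq c\|u-U\|_{H^{1/2}}\|U\|_{H^{3/2}}\leq c\sum_k2^{-|k-m|/2}a_k.
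\]
So the last sum is at least $1/c$ for all large $m$. As $a_k\leq c$, there is an integer $L$ such that any $L$ consecutive large integers contain some $k$ with $a_k\geq1/L$.

Suppose that $A$ is positive definite; the other case only changes signs. Let $\alpha_k\coloneqq\int A\nabla P_ku\cdot\nabla P_ku$. Then $0\leq\alpha_k\leq c$, and $\alpha_k\geq a_k^2/c$ for $k\geq1$. Therefore
\[
\sum_{k\leq J}k^j\alpha_k\geq J^{j+1}/c\qquad\text{for }j=0,1,2.
\]
The projection $\flat$ preserves the range of $P_k$ for $k\leq J$ and annihilates it for $k>J+c$. By \eqref{eq:v},
\begin{gather*}
I_\eps(u,u)=\sum_{k\leq J}\alpha_k+O(1),\qquad I_\eps(u,v)=\sum_{k\leq J}k\alpha_k+O(J),\\
I_\eps(v,v)=\sum_{k\leq J}k^2\alpha_k+O(J^2).
\end{gather*}
This proves \eqref{eq:three} with $\eta\equiv1$.

\textbf{Step 4. Nonzero $A$ in a $C^{1,\alpha}$ domain.} We may assume $\alpha<\frac12$, and we write $d=d_\Omega$. We use the following known facts about $u=G1_\Omega$; see \cite{RS17} and \cite[Sections 2.6 and 2.7]{FR24}. The function $u$ belongs to $C^{1/2}(\R^n)$, and the quotient $\gamma\coloneqq u/d^{1/2}$ belongs to $C^\alpha(\overline\Omega)$ and satisfies $\gamma\geq1/c$. By interior regularity, we then have $|\nabla^ju|\leq cd^{1/2-j}$ in $\Omega$ for $j=1,2$.

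Let $x\in\Omega$ with $r=d(x)$ small. Let $x'$ be a nearest boundary point, and let $\nu=\nu(x')$ be the inner unit normal. On $B_{r/2}(x)$, the function $u(y)-\gamma(x')((y-x')\cdot\nu)^{1/2}$ is $O(r^{1/2+\alpha})$, and its Hessian is $O(r^{-3/2})$. Interpolation gives
\[
\nabla u(x)=\tfrac12\gamma(x')r^{-1/2}\nu+O(r^{-1/2+\alpha/2}).
\]
Every unit vector is the inner normal at some boundary point. So there is $x_0\in\partial\Omega$ with $A\nu(x_0)\cdot\nu(x_0)\neq0$, and we may assume that this number is positive. We choose $\eta\in C_c^\infty(\R^n)$ with $0\leq\eta\leq1$, $\eta=1$ near $x_0$, and support so small that
\begin{equation}\label{eq:pos}
A\nabla u\cdot\nabla u\geq\frac1{cd}\qquad\text{in }\Omega\cap\operatorname{supp}\eta.
\end{equation}

Let $H_t\coloneqq1_{\Omega\cap\{d>t\}}\nabla u$. The value $U_t(x)$ is an average of $u$ over points within distance $Ct$ of $x$, and $D\Phi_t^{-1}=\mathrm{Id}+O(t)$. Hence $|\nabla U_t-\nabla u|\leq ctd^{-3/2}$ where $d>2Ct$, and $|\nabla U_t|\leq ct^{-1/2}$ in the rest of $\Omega$. It follows that $\|\nabla U_t-H_t\|_2\leq c$.

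By \eqref{eq:L1}, $\|\nabla(\eta(u-U_\eps))^\flat\|_2\leq c$, and $\|\nabla(\eta U_t)^\sharp\|_2\leq c$ for $t\geq\eps$. The same holds with $1$ in place of $\eta$. Let $\mathsf n(x)$ be the number of $m\in\{1,\dots,J\}$ with $d(x)\leq2^{-m}$. With error terms measured in $L^2$, we conclude that
\[
\nabla u^\flat=H_\eps+O(1),\qquad\nabla(\eta u)^\flat=\eta H_\eps+O(1),\qquad\nabla(\eta v)^\flat=\eta\,\mathsf nH_\eps+O(J).
\]
Since $\|H_\eps\|_2\leq cJ^{1/2}$ and $0\leq\mathsf n\leq J$, the three forms in \eqref{eq:three} equal
\begin{gather*}
\int\eta\,AH_\eps\cdot H_\eps+O(J^{1/2}),\qquad\int\eta\,\mathsf n\,AH_\eps\cdot H_\eps+O(J^{3/2}),\\
\int\eta^2\mathsf n^2AH_\eps\cdot H_\eps+O(J^{5/2}).
\end{gather*}
The integrands are nonnegative by \eqref{eq:pos}. On $\Omega\cap\{\eps<d<\eps^{1/2}\}$ we have $\mathsf n\geq J/2-1$, and the integral of $\eta^2/d$ over this set is at least $J/c$. This proves \eqref{eq:three} and completes the proof of Theorem \ref{thm:opt}.\qed

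\begin{thebibliography}{CCKW26}

\bibitem[BLN24]{BLN24}
J.~P. Borthagaray, W.~Li and R.~H. Nochetto, \emph{Quasi-linear fractional-order operators in Lipschitz domains}, SIAM J. Math. Anal. 56 (2024); arXiv:2305.17818.

\bibitem[BN23]{BN23}
J.~P. Borthagaray and R.~H. Nochetto, \emph{Besov regularity for the Dirichlet integral fractional Laplacian in Lipschitz domains}, J. Funct. Anal. 284 (2023); arXiv:2110.02801.

\bibitem[BS04]{BS04}
M.~Sh. Birman and T.~A. Suslina, \emph{Second order periodic differential operators. Threshold properties and homogenization}, St. Petersburg Math. J. 15 (2004), 639--714.

\bibitem[CCKW24]{CCKW24}
X.~Chen, Z.-Q. Chen, T.~Kumagai and J.~Wang, \emph{Quantitative periodic homogenization for symmetric non-local stable-like operators}, arXiv:2409.08120.

\bibitem[CCKW26]{CCKW26}
X.~Chen, Z.-Q. Chen, T.~Kumagai and J.~Wang, \emph{High-order convergence rates of periodic homogenization for symmetric L\'evy type operators}, arXiv:2606.29131.

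\bibitem[FR24]{FR24}
X.~Fern\'andez-Real and X.~Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Progress in Mathematics 350, Birkh\"auser, 2024.

\bibitem[KLS12]{KLS12}
C.~E. Kenig, F.~Lin and Z.~Shen, \emph{Convergence rates in $L^2$ for elliptic homogenization problems}, Arch. Ration. Mech. Anal. 203 (2012), 1009--1036.

\bibitem[KNW26]{KNW26}
K.~Kim, S.~Nowak and M.~Weidner, \emph{Quantitative periodic homogenization and uniform regularity for nonlocal equations}, arXiv:2610.37209.

\bibitem[KPZ19]{KPZ19}
M.~Kassmann, A.~Piatnitski and E.~Zhizhina, \emph{Homogenization of L\'evy-type operators with oscillating coefficients}, SIAM J. Math. Anal. 51 (2019), 3641--3665.

\bibitem[PSSZ24]{PSSZ24}
A.~Piatnitski, V.~Sloushch, T.~Suslina and E.~Zhizhina, \emph{Operator estimates in homogenization of L\'evy-type operators with periodic coefficients}, arXiv:2412.20408.

\bibitem[PSSZ26]{PSSZ26}
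A.~Piatnitski, V.~Sloushch, T.~Suslina and E.~Zhizhina, \emph{Homogenization of L\'evy-type operators: operator estimates with correctors}, arXiv:2601.06832.

\bibitem[RS14]{RS14}
X.~Ros-Oton and J.~Serra, \emph{The Pohozaev identity for the fractional Laplacian}, Arch. Ration. Mech. Anal. 213 (2014), 587--628.

\bibitem[RS17]{RS17}
X.~Ros-Oton and J.~Serra, \emph{Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains}, Ann. Mat. Pura Appl. 196 (2017), 1637--1668.

\bibitem[Sav98]{Sav98}
G.~Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.

\bibitem[She18]{She18}
Z.~Shen, \emph{Periodic Homogenization of Elliptic Systems}, Operator Theory: Advances and Applications 269, Birkh\"auser, 2018.

\bibitem[Sus13]{Sus13}
T.~A. Suslina, \emph{Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates}, Mathematika 59 (2013), 463--476.

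\end{thebibliography}

\end{document}
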